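# Boundary rigidity with partial data: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov, Uhlmann and Vasy proved that, in dimension at least three, the distances between boundary points near a strictly convex point determine the conformal factor of a metric near that point. We give a short, self-contained proof that uses no pseudodifferential calculus. Its analytic ingredients are a Gaussian Fourier transform, an integration by parts and Minkowski's inequality. The argument also gives local Hölder stability, and global lens rigidity under a convex foliation condition.

## 1. Introduction and main results

The inverse kinematic problem of seismology asks for the speed of waves inside a body, given their travel times between points of its surface. Herglotz [H] and Wiechert and Zoeppritz [WZ] solved it for a class of radial speeds. Its geometric form is the *boundary rigidity problem*: to recover a compact Riemannian manifold $(M,g)$ from the distances between its boundary points. Michel [Mi] conjectured that this is possible, up to isometry, for simple manifolds, and Pestov and Uhlmann [PU] proved it for surfaces. For simple metrics in one conformal class, uniqueness is due to Mukhometov [Mu] and Mukhometov and Romanov [MR].

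These results use the whole boundary. With data near a single boundary point, the real-analytic case follows from [LSU], and the smooth conformal case was settled by Stefanov, Uhlmann and Vasy [SUV1]. The purpose of this paper is to simplify their proof. The theorems below are theirs.

Let $(M,g_0)$ be a smooth compact Riemannian manifold with boundary, of dimension $n\ge3$. Given smooth positive functions $c,\tilde c$, put $g=c^{-2}g_0$ and $\tilde g=\tilde c^{-2}g_0$, and let $d,\tilde d$ be the corresponding distance functions on $\partial M\times\partial M$. The main theorem is the following.

**Theorem 1.1.** *Suppose that $\partial M$ is strictly convex at $p\in\partial M$ for both $g$ and $\tilde g$. If $d=\tilde d$ near $(p,p)$, then $c=\tilde c$ on a neighborhood of $p$ in $M$.*

There is a version for lens data. Let $\partial_-SM$ and $\partial_+SM$ consist of the inward and outward $g$-unit vectors at the boundary. The *scattering relation* $L:\partial_-SM\to\partial_+SM$ sends the vector with which a geodesic enters $M$ to the vector with which it leaves. Define $\tilde L$ from $\tilde g$ in the same way, and write $S_p\partial M$ for the set of unit vectors tangent to $\partial M$ at $p$.

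**Theorem 1.2.** *Suppose that $\partial M$ is strictly convex at $p$ for both metrics and that $c=\tilde c$ on $\partial M$ near $p$. If $L=\tilde L$ near $S_p\partial M$, then $c=\tilde c$ on a neighborhood of $p$ in $M$.*

Layer stripping turns this into a global statement.

**Definition 1.1.** $(M,g)$ satisfies the *foliation condition* if there are $T>0$ and a smooth $\rho:M\to[0,\infty)$ with the following properties: $\rho^{-1}(0)=\partial M$; the set $\{\rho\ge T\}$ has empty interior; and for $0\le t<T$, the level set $\rho^{-1}(t)$ is regular and is strictly convex as the boundary of $\{\rho\ge t\}$.

**Theorem 1.3.** *Suppose that $(M,g)$ satisfies the foliation condition, that $\partial M$ is also strictly convex for $\tilde g$, and that $c=\tilde c$ on $\partial M$. If $L=\tilde L$, then $c=\tilde c$ in $M$.*

The local recovery is stable under a priori bounds.

**Theorem 1.4.** *There is an integer $k=k(n)$ with the following property. Given $p\in\partial M$, a neighborhood $\Gamma$ of $p$ in $\partial M$ and $\Lambda>0$, there are $C>0$ and a neighborhood $U$ of $p$ in $M$ such that*
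$$
\|c-\tilde c\|_{C^2(U)}\le C\,\|d-\tilde d\|_{C(\Gamma\times\Gamma)}^{1/32}
$$
*whenever $c^{\pm1},\tilde c^{\pm1}$ have $C^k$ norms at most $\Lambda$ and the principal curvatures of $\partial M$ at $p$ are at least $1/\Lambda$ in both metrics.*

The proof in [SUV1] begins by determining the boundary jet of $c$. An identity of Stefanov and Uhlmann [SU] then produces a weighted ray transform of $c^2-\tilde c^2$ and its gradient. This transform is inverted by the method of Uhlmann and Vasy [UV], which introduces an artificial boundary and constructs a parametrix in Melrose's scattering calculus. A Poincaré inequality removes the undifferentiated term.

The later treatments that we know of keep this calculus. They include the work of Paternain, Salo, Uhlmann and Zhou on invertible matrix weights [PSUZ, Theorem 1.3], its quantitative form [B], the extension to non-conformal metrics [SUV2], and the lecture notes [HJS]. Closest to the present paper is Vasy's semiclassical approach [V]. It treats the global linear problem with a linear exponential weight and a semiclassical calculus adapted to a foliation. For the local problem it combines that calculus with the scattering one.

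We borrow several ideas. Averaging over almost tangent geodesics with a Gaussian matched to an exponential weight comes from [UV], as does the computation in Lemma 3.1. The linear weight with a large parameter and the parabolic scaling come from [V]. Proposition 2.1 is a variant of the identity in [SU], and the injectivity in Proposition 3.1 is known from [PSUZ]. Both are proved here from scratch.

The simplification rests on three observations.

1. A suitable first integral of the $\tilde g$-geodesic flow gives a transform of a gradient alone, with a smooth invertible weight. This removes the boundary jet and the Poincaré inequality.
2. The averaged transform can be normalized so that its leading singularity is *exactly* that of one fixed convolution operator. The remainder has a small amplitude vanishing on the diagonal, and one integration by parts controls it. This replaces the symbol calculus and the parametrix.
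3. The errors made by localizing are exponentially small and can be discarded, as in Carleman's method for unique continuation. This replaces the artificial boundary.

Section 2 contains the reduction to a linear problem, and Section 3 solves that problem. The uniqueness theorems are proved in Section 4. Section 5, which is not needed for them, proves Theorem 1.4. We do not treat the global stability estimate of [SUV1].

## 2. Reduction to a pseudo-linear problem

Embed $M$ in a closed manifold $\hat M$ of the same dimension, and extend $g_0,c,\tilde c$ smoothly, keeping them positive. The extensions of $c$ and $\tilde c$ need not agree. Let $\rho$ be a defining function of $\partial M$, positive inside $M$. In this section $\partial M$ is strictly convex at $p$ for both metrics.

### 2.1. Short chords

Strict convexity means that $(\rho\circ\gamma)''(0)<0$ for every nonconstant geodesic with $\dot\gamma(0)\in T_p\partial M$. Fix a compact subset of $T_p\partial M\setminus\{0\}$. For every small $s_0>0$, continuity shows that all geodesics with initial vector close enough to that set satisfy
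$$
(\rho\circ\gamma)''<0\ \text{ on }[-s_0,s_0],\qquad \rho(\gamma(\pm s_0))<0. \tag{2.1}
$$
The part of such a geodesic in $M$ is empty, a point, or a single segment that meets $\partial M$ only at its ends, and transversally. We call such a segment a *chord*.

If $\mathcal U$ is a neighborhood of $S_p\partial M$ in $S\hat M$, a *$\mathcal U$-chord* is a chord whose unit tangent vectors lie in $\mathcal U$. By (2.1), every strictly inward vector close enough to $S_p\partial M$ starts a $\mathcal U$-chord.

Now let $p_1\ne p_2$ be boundary points close to $p$, and let $\gamma$ be the minimizing geodesic between them in $\hat M$. By Rolle's theorem $(\rho\circ\gamma)'$ vanishes somewhere, so (2.1) applies and $\gamma$ is a chord. Near $(p,p)$, therefore, $d$ is the restriction of the distance of $\hat M$, and $d^2$ is smooth. All of this holds for $\tilde g$ too.

The next observation is Michel's [Mi].

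**Lemma 2.1.** *If $d=\tilde d$ near $(p,p)$, then $c=\tilde c$ on $\partial M$ near $p$, and $L=\tilde L$ near $S_p\partial M$.*

*Proof.* The Hessian of $\frac12d^2(p_1,\cdot)$ at $p_1$ is the restriction of $g$ to $T_{p_1}\partial M$. This gives the first claim.

Parametrize the chord from $p_1$ to $p_2$ by $[0,1]$, with initial velocity $v$ and final velocity $w$. The first variation formula gives
$$
g(v,\cdot)|_{T\partial M}=-\tfrac12\partial_{p_1}d^2,\qquad
g(w,\cdot)|_{T\partial M}=\tfrac12\partial_{p_2}d^2,\qquad |v|_g=|w|_g=d. \tag{2.2}
$$
Thus $v,w$ have the same tangential parts and lengths as the velocities $\tilde v,\tilde w$ of the $\tilde g$-chord from $p_1$ to $p_2$. The normal parts point inward at $p_1$ and outward at $p_2$, so $v=\tilde v$ and $w=\tilde w$. ∎

### 2.2. A first integral

Take $\tilde g$-normal coordinates at $p$ and a small $\tilde g$-geodesic sphere centered at $p$. For $z$ near $p$ and $v\in T_z\hat M\setminus\{0\}$, follow the $\tilde g$-geodesic with initial velocity $v$ until it first meets the sphere. Let $P(z,v)\in\mathbb R^n$ be its velocity at that moment, in these coordinates.

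For $z=p$ the geodesic is a radial line. It meets the sphere transversally, and $P(p,v)=v$. By the implicit function theorem and compactness of the set of directions, the following hold for $z$ near $p$:

- $P$ is smooth, and positively homogeneous of degree one in $v$;
- $\partial_vP(z,v):T_z\hat M\to\mathbb R^n$ is invertible;
- $P$ is constant along $\tilde g$-geodesic segments that stay near $p$.

For a $g$-unit vector $v$, let $R_vX=X-2g(X,v)v$ be the reflection in $v^\perp$. Put
$$
f=\log(\tilde c/c),\qquad F=\operatorname{grad}_g f,\qquad A(z,v)=\partial_vP(z,v)\,R_v. \tag{2.3}
$$
In any coordinates, $A$ is a smooth invertible matrix. For a unit speed $g$-geodesic $\gamma:[0,\ell]\to M$ near $p$, write
$$
I_AF(\gamma)=\int_0^\ell A(\gamma(s),\dot\gamma(s))\,F(\gamma(s))\,ds .
$$

**Proposition 2.1.** *We have*
$$
I_AF(\gamma)=P(\gamma(\ell),\dot\gamma(\ell))-P(\gamma(0),\dot\gamma(0)). \tag{2.4}
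$$
*Under the hypotheses of Theorem 1.2, $I_AF$ vanishes on all $\mathcal U$-chords if $\mathcal U$ is small enough.*

*Proof.* Since $P$ is a first integral for $\tilde g$, along any regular curve near $p$ we have
$$
\frac{d}{ds}P(\gamma,\dot\gamma)=\partial_vP(\gamma,\dot\gamma)\,\tilde\nabla_{\dot\gamma}\dot\gamma .
$$
As $\tilde g=e^{-2f}g$, the formula for a conformal change of connection gives, for a unit speed $g$-geodesic,
$$
\tilde\nabla_{\dot\gamma}\dot\gamma=\operatorname{grad}_gf-2\,df(\dot\gamma)\dot\gamma=R_{\dot\gamma}F .
$$
Integration proves (2.4). If $L=\tilde L$, the initial and final vectors of a $\mathcal U$-chord are also those of a short $\tilde g$-chord. Hence $P$ takes the same value on them. ∎

It remains to show that $I_AF=0$ forces $F=0$ near $p$.

## 3. Linear analysis

In this section functions take values in $\mathbb R^N$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^n)$.

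### 3.1. A convolution operator and its perturbations

Write $z=(x,y)\in\mathbb R\times\mathbb R^{n-1}$. For $(t,\mu,\omega)\in\mathbb R\times\mathbb R\times\mathbb S^{n-2}$, set
$$
z'=(x',y')=(x+t\mu,\ y+t\omega).
$$
To a scalar or matrix amplitude $a(z,t,\mu,\omega)$ we associate the operator
$$
T_au(z)=\int a(z,t,\mu,\omega)\,u(z')\,dt\,d\mu\,d\omega .
$$
Since $z\mapsto z'$ is a translation, Minkowski's inequality gives
$$
\|T_au\|\le \|u\|\int\sup_z|a|\,dt\,d\mu\,d\omega . \tag{3.1}
$$
Let $G=e^{-t^2-\mu^2}$ and $D=(\partial_t,\partial_\mu,\nabla_\omega)$. The constants $C$ in this subsection depend only on $n$ and $N$.

The first lemma is the only place where we need $n\ge3$.

**Lemma 3.1.** *For all $u\in L^2$, we have $\|u\|_{H^{-1}}\le C\|T_Gu\|$.*

*Proof.* $T_G$ is a Fourier multiplier. Integrating first in $\mu$ and then in $t$, we find that it multiplies $\hat u(\xi,\eta)$ by
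$$
\int e^{-t^2-\mu^2+it(\mu\xi+\omega\cdot\eta)}\,d\mu\,dt\,d\omega
=\frac{2\pi}{m}\int_{\mathbb S^{n-2}}e^{-(\omega\cdot\eta)^2/m^2}\,d\omega,
\qquad m=\sqrt{4+\xi^2}.
$$
Because $n\ge3$, the band $\{\omega:|\omega\cdot\eta|\le m\}$ has measure at least $C^{-1}\min(1,m/|\eta|)$. The multiplier is therefore at least $C^{-1}(1+\xi^2+|\eta|^2)^{-1/2}$, and Plancherel's theorem finishes the proof. ∎

Next we show that a factor $t$ in the amplitude absorbs one derivative.

**Lemma 3.2.** *If $r$ is a smooth amplitude with $|r|+|Dr|\le G^{1/2}$, then $\|T_{tr}u\|\le C\|u\|_{H^{-1}}$ for all $u\in L^2$.*

*Proof.* For a Schwartz function $w$, the chain rule gives
$$
t\,(\partial_xw)(z')=\partial_\mu\big[w(z')\big],\qquad
t\,(\nabla_yw)(z')=\big(\nabla_\omega+\omega\,(t\partial_t-\mu\partial_\mu)\big)\big[w(z')\big].
$$
Insert these in $T_{tr}\partial_jw$ and integrate by parts in $(t,\mu,\omega)$. On the sphere, use $\int\nabla_\omega\psi\,d\omega=(n-2)\int\omega\psi\,d\omega$. The result is
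$$
T_{tr}\partial_jw=T_{r_j}w,\qquad |r_j|\le C(1+|t|+|\mu|)\,G^{1/2},\qquad 1\le j\le n.
$$
The amplitude $r_0=tr$ obeys the same bound.

For a Schwartz function $u$, put $u_0=(1-\Delta)^{-1}u$ and $u_j=-\partial_ju_0$. Then
$$
u=u_0+\sum_{j=1}^n\partial_ju_j,\qquad \sum_{j=0}^n\|u_j\|^2=\|u\|_{H^{-1}}^2 .
$$
Hence $T_{tr}u=\sum_{j=0}^nT_{r_j}u_j$, and (3.1) gives the estimate. It extends to $L^2$ by density. ∎

Together, the two lemmas control the operators that arise from geodesics.

**Lemma 3.3.** *There is $\delta>0$ with the following property. Let $\beta$ (real-valued) and $b$ (matrix-valued) be smooth compactly supported functions of $(z,t,\mu,\omega)$, with $|\beta|+|\nabla_\omega\beta|\le\delta$. Put*
$$
Q=(\mu+t+t\beta)^2-2t\mu,\qquad a_h=e^{-Q/h^2}(\mathrm{Id}+tb).
$$
*Then $Q\ge\frac34(t^2+\mu^2)$, and*
$$
\|u\|_{H^{-1}}\le Ch^{-2}\|T_{a_h}u\|,\qquad u\in L^2,\quad 0<h\le h_0, \tag{3.2}
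$$
*where $h_0\in(0,1]$ depends only on $n$, $N$ and bounds for the $C^1$ norms of $\beta$ and $b$.*

*Proof.* We have
$$
Q=t^2+\mu^2+t\big(2\beta(\mu+t)+t\beta^2\big).
$$
If $\delta\le1/16$, the last term is at most $(t^2+\mu^2)/4$ in absolute value. This proves the first claim.

Let $S_h(x,y)=(h^2x,hy)$, and for any amplitude write $a^\sharp(z,t,\mu,\omega)=a(S_hz,ht,h\mu,\omega)$. A change of variables gives
$$
(T_{a_h}u)\circ S_h=h^2\,T_{a_h^\sharp}(u\circ S_h). \tag{3.3}
$$
With $q=2\beta^\sharp(\mu+t)+t(\beta^\sharp)^2$, we have
$$
a_h^\sharp=Ge^{-tq}(\mathrm{Id}+th\,b^\sharp)=G\,\mathrm{Id}+tr,
\qquad
r=G\Big(e^{-tq}\,h\,b^\sharp-q\int_0^1e^{-stq}\,ds\;\mathrm{Id}\Big).
$$
Each derivative of $\beta^\sharp$ in $t$ or $\mu$ carries a factor $h$, and $\nabla_\omega\beta^\sharp$ is bounded by $\delta$. So for small $h$,
$$
|q|+|Dq|\le C\delta(1+|t|+|\mu|),\qquad h\big(|b^\sharp|+|Db^\sharp|\big)\le\delta .
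$$
As above, $e^{|tq|}\le G^{-1/4}$. Thus $|r|+|Dr|$ is bounded by $\delta G^{3/4}$ times a fixed polynomial in $|t|,|\mu|$, and hence by $C\delta\,G^{1/2}$.

Lemmas 3.1 and 3.2 now give, for all $w\in L^2$,
$$
\|w\|_{H^{-1}}\le C\|T_{a_h^\sharp}w\|+C\delta\|w\|_{H^{-1}} .
$$
Fix $\delta$ so that $C\delta\le\frac12$, absorb the last term, and take $w=u\circ S_h$. Composition with $S_h$ multiplies $L^2$ norms by $h^{-(n+1)/2}$. For $h\le1$ it lowers frequencies, so it multiplies $H^{-1}$ norms by at least that factor. Therefore (3.3) yields (3.2). ∎

### 3.2. The weighted ray transform

Let $\partial M$ be strictly convex at $p$ for $g$. Complete $\rho$ to coordinates $(\rho,y)$ centered at $p$. After a linear change in $y$, the $g$-Hessian of $\rho$ on $T_p\partial M$ equals $-4|dy|^2$. Put $x=\rho+|y|^2$, and use $z=(x,y)$ as coordinates on a small closed ball $B$ centered at $p=0$. Then
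$$
M\cap B=\{x\ge|y|^2\}\cap B,\qquad \operatorname{Hess}_gx=-2|dy|^2\ \text{ on }T_p\partial M=\ker dx|_p . \tag{3.4}
$$

**Proposition 3.1.** *Let $\mathcal U\subset S\hat M$ be a neighborhood of $S_p\partial M$ lying over $B$, and let $A:\mathcal U\to GL(N,\mathbb R)$ be smooth. There are an open neighborhood $\Omega$ of $0$ in $\mathbb R^n$ and $C>0$ such that every continuous $F:M\cap B\to\mathbb R^N$, extended by zero, satisfies*
$$
\|F\|_{H^{-1}(\Omega)}\le C\sigma^{1/2}\|F\|^{1/2},\qquad
\sigma=\sup\{|I_AF(\gamma)|:\gamma\text{ is a }\mathcal U\text{-chord}\}.
$$
*In particular, if $I_AF$ vanishes on all $\mathcal U$-chords, then $F=0$ near $p$.*

*Proof.* Extend $A$ to be positively homogeneous of degree zero in the velocity.

*Step 1: a change of variables.* For $\lambda\in\mathbb R$ and $\theta\in\mathbb S^{n-2}$, let $\gamma$ be the geodesic with $\gamma(0)=z$ and $\dot\gamma(0)=(\lambda,\theta)$. By Taylor's formula,
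$$
\gamma(s)=z+s\,(X,Y),\qquad (X,Y)=(\lambda,\theta)+\tfrac s2\ddot\gamma(0)+O(s^2),
$$
with $X,Y$ smooth in $(z,s,\lambda,\theta)$. For small $s$, put
$$
t=s|Y|,\qquad \mu=X/|Y|,\qquad \omega=Y/|Y|,
$$
so that $\gamma(s)=z'$.

The map $\Phi:(z,s,\lambda,\theta)\mapsto(z,t,\mu,\omega)$ is the identity on $\{s=0\}$, and $\partial_st=1$ there. Its Jacobian therefore equals one on $\{s=0\}$. It follows that $\Phi$ is a diffeomorphism between neighborhoods of the compact set $K=\{(0,0,0)\}\times\mathbb S^{n-2}$. For fixed $z$, write $ds\,d\lambda\,d\theta=J\,dt\,d\mu\,d\omega$.

At $t=0$ we have $s=0$, $\lambda=\mu$ and $J=1$. Hence there are smooth functions $\beta,b$ of $(z,t,\mu,\omega)$ near $K$ such that
$$
\lambda=\mu+t+t\beta,\qquad
J\,A(z,\dot\gamma(0))^{-1}A(\gamma(s),\dot\gamma(s))=\mathrm{Id}+tb . \tag{3.5}
$$
When $z=0$ and $\lambda=0$, (3.4) gives $\mu=-s+O(s^2)$, while $t=s+O(s^2)$. Thus $\beta=0$ on $K$, and so $\nabla_\omega\beta=0$ on $K$ as well.

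*Step 2: localization.* Multiply $\beta$ and $b$ by a smooth cutoff $\chi(z,t,\mu)\in[0,1]$ equal to one near the origin. If its support is small enough, the resulting functions satisfy the hypotheses of Lemma 3.3. We keep the names $\beta,b$ and define $Q,a_h$ as in that lemma.

Choose $s_0$ and then $\varepsilon$ so small that the box
$$
\mathcal B=\{|z|<\varepsilon,\ |s|<s_0,\ |\lambda|<\varepsilon,\ \theta\in\mathbb S^{n-2}\}
$$
has two properties:

- $\Phi$ maps $\mathcal B$ diffeomorphically onto a neighborhood $\mathcal O$ of $K$ on which $\chi=1$;
- the geodesics parametrized by $\mathcal B$ satisfy (2.1), and their unit tangents lie in a compact subset of $\mathcal U$.

None of these choices depends on $h$ or $F$. On $\mathcal O$, (3.5) gives $Q=\lambda^2-2t\mu$, that is,
$$
2x'+Q=2x+\lambda^2 . \tag{3.6}
$$
The point of this identity is that its right side does not depend on $s$.

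*Step 3: the weighted estimate.* Put $u=e^{-2x/h^2}F$. Then
$$
T_{a_h}u(z)=\int e^{-(2x'+Q)/h^2}(\mathrm{Id}+tb)\,F(z')\,dt\,d\mu\,d\omega=E_1(z)+E_2(z),
$$
where $E_1$ is the part of the integral with $(z,t,\mu,\omega)\in\mathcal O$, and $E_2$ is the rest.

The term $E_1$ is an average of the data. It vanishes for $|z|\ge\varepsilon$. For $|z|<\varepsilon$, (3.5) and (3.6) give
$$
E_1(z)=\int_{|\lambda|<\varepsilon}\int_{\mathbb S^{n-2}}e^{-(2x+\lambda^2)/h^2}A(z,\dot\gamma(0))^{-1}
\Big(\int_{-s_0}^{s_0}A(\gamma,\dot\gamma)F(\gamma)\,ds\Big)d\theta\,d\lambda .
$$
The inner integral is zero unless $\gamma$ contains a chord. In that case it equals $|\dot\gamma|_g^{-1}$ times the value of $I_AF$ on a $\mathcal U$-chord. Evaluating (3.6) at a point of that chord also shows that $2x+\lambda^2\ge0$. Consequently $\|E_1\|\le C\sigma$.

The term $E_2$ is exponentially small. Suppose that $F(z')\ne0$ and $2x'+\frac12(t^2+\mu^2)<\kappa\le1$. Since $x'\ge|y'|^2$, the quantities $z',t,\mu$, and hence $z$, are all $O(\sqrt\kappa)$. Fix $\kappa>0$ so small that this forces $(z,t,\mu,\omega)\in\mathcal O$. Wherever the integrand of $E_2$ is nonzero, we then have
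$$
2x'+Q\ \ge\ 2x'+\tfrac34(t^2+\mu^2)\ \ge\ \kappa+\tfrac14(t^2+\mu^2).
$$
Since $tb$ is bounded, (3.1) gives $\|E_2\|\le Ch^2e^{-\kappa/h^2}\|F\|$. By Lemma 3.3,
$$
\|e^{-2x/h^2}F\|_{H^{-1}}\le C\big(e^{-\kappa/h^2}\|F\|+h^{-2}\sigma\big),\qquad 0<h\le h_0 . \tag{3.7}
$$

*Step 4: removing the weight.* Let $\Omega=\{x<\kappa/8\}$. For $\psi\in C_0^\infty(\Omega)$,
$$
\|e^{2x/h^2}\psi\|_{H^1}\le Ch^{-2}e^{\kappa/(4h^2)}\|\psi\|_{H^1}.
$$
Pair $e^{-2x/h^2}F$ with $e^{2x/h^2}\psi$, and use (3.7) together with $h^{-4}\le Ce^{\kappa/(4h^2)}$. With $\tau=e^{\kappa/(2h^2)}$, this gives
$$
\|F\|_{H^{-1}(\Omega)}\le C\big(\tau^{-1}\|F\|+\tau\sigma\big)
$$
for all large $\tau$. After increasing $C$ it holds for all $\tau>0$, because the left side is at most $\|F\|$. Taking the infimum over $\tau$ proves the proposition. ∎

## 4. Proofs of Theorems 1.1–1.3

*Proof of Theorem 1.2.* Let $f,F,A$ be as in (2.3). By Proposition 2.1, $I_AF$ vanishes on all $\mathcal U$-chords for some $\mathcal U$. By Proposition 3.1, $F=\operatorname{grad}_gf$ vanishes near $p$ in $M$. Since $f(p)=0$, we get $f=0$, and so $c=\tilde c$, near $p$. ∎

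*Proof of Theorem 1.1.* Lemma 2.1 supplies the hypotheses of Theorem 1.2. ∎

*Proof of Theorem 1.3.* We follow the layer stripping argument of [SUV1]. Let $\rho,T$ be as in Definition 1.1, and suppose that $f\not\equiv0$. Since $\{\rho\ge T\}$ has empty interior, the minimum $t_0$ of $\rho$ on $\operatorname{supp}f$ is less than $T$. Let it be attained at $p$, and put $M'=\{\rho\ge t_0\}$.

It suffices to check the hypotheses of Theorem 1.2 for $M'$ at $p$. That theorem then gives $f=0$ near $p$, which contradicts $p\in\operatorname{supp}f$.

If $t_0=0$, there is nothing to check. If $t_0>0$, the metrics agree on $\{\rho\le t_0\}$, so $\partial M'$ is strictly convex for both. By compactness there is $\eta>0$ such that, along unit speed geodesics in $\{\rho\le t_0\}$,
$$
|(\rho\circ\gamma)'|\le\eta\quad\Longrightarrow\quad(\rho\circ\gamma)''\le-\eta .
$$
Along a geodesic leaving $M'$ transversally, $(\rho\circ\gamma)'$ therefore stays below a negative constant. Such a geodesic reaches $\partial M$ in finite time without returning to $M'$.

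Take a $g$-chord and a $\tilde g$-chord of $M'$ with the same initial vector near $S_p\partial M'$, and prolong both to $\partial M$ in each direction. The backward prolongations coincide, so the two geodesics enter $M$ with the same vector. Since $L=\tilde L$, they also leave $M$ with the same vector. Tracing it backward to its first contact with $M'$ shows that the two chords have the same final vector. Thus the scattering relations of $M'$ agree near $S_p\partial M'$. ∎

## 5. Stability analysis

*Proof of Theorem 1.4.* Fix the defining function $\rho$, and extend $\log c$ and $\log\tilde c$ by a fixed extension operator bounded on $C^k$.

We first note that the constructions of Sections 2 and 3 are uniform under the a priori bounds. The linear change of $y$ leading to (3.4) and its inverse are bounded in terms of $\Lambda$. The functions $d^2,\tilde d^2,P,A^{\pm1},\Phi^{\pm1},\beta,b$ come from the geodesic equations, the implicit function theorem and Taylor's formula, and only a fixed number of their derivatives is used. For large $k$ they are thus defined, with uniform bounds on those derivatives, on neighborhoods of uniform size. These bounds and the lower bound on the principal curvatures determine $\chi,s_0,\varepsilon,\kappa$ and $h_0$. Hence $C$ and the size of $\Omega$ in Proposition 3.1 are uniform.

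Let $\Gamma'\subset\Gamma$ be a small closed coordinate ball about $p$, and put
$$
\epsilon=\|d^2-\tilde d^2\|_{C^2(\Gamma'\times\Gamma')} .
$$
Interpolation between $C^0$ and $C^4$ gives
$$
\epsilon\le C\|d-\tilde d\|_{C(\Gamma\times\Gamma)}^{1/2}. \tag{5.1}
$$
Taking Hessians on the diagonal, as in Lemma 2.1, we get $|c-\tilde c|\le C\epsilon$ on $\Gamma'$.

Let $\gamma$ be the $g$-chord joining $p_1,p_2\in\Gamma'$, let $\ell$ be its length, and let $v,w,\tilde v,\tilde w$ be as in Lemma 2.1. By (2.2), the tangential parts of $v$ and $\tilde v$ differ by $O(\epsilon)$, and so do their squared $g_0$-lengths. Their normal components therefore have squares differing by $O(\epsilon)$, and they have the same sign. The same applies to $w$ and $\tilde w$, so
$$
|v-\tilde v|+|w-\tilde w|\le C\epsilon^{1/2}.
$$
By homogeneity, $P$ is uniformly Lipschitz in the velocity. Also $P(p_1,\tilde v)=P(p_2,\tilde w)$. Hence (2.4) gives
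$$
\ell\,|I_AF(\gamma)|=|P(p_2,w)-P(p_1,v)|\le C\epsilon^{1/2}.
$$
Multiplying this by the trivial bound $\ell^{-1}|I_AF(\gamma)|\le C$ yields $|I_AF(\gamma)|\le C\epsilon^{1/4}$. Apply Proposition 3.1 with $\mathcal U$ so small that every $\mathcal U$-chord is of this form. It gives $\|F\|_{H^{-1}(\Omega)}\le C\epsilon^{1/8}$.

Choose a fixed smooth connected domain $V\subset M\cap B\cap\Omega$ whose closure contains a neighborhood $U$ of $p$ in $M$. For $k>n+4$, Sobolev embedding and the interpolation inequality on smooth domains [T, §4.3.1] give
$$
\|F\|_{C^1(\bar V)}\le C\|F\|_{H^{k/2-1}(V)}
\le C\|F\|_{H^{-1}(V)}^{1/2}\|F\|_{H^{k-1}(V)}^{1/2}\le C\epsilon^{1/16}.
$$
Since $F=\operatorname{grad}_gf$ and $|f(p)|\le C\epsilon$, it follows that $\|f\|_{C^2(\bar V)}\le C\epsilon^{1/16}$. Finally $c-\tilde c=c(1-e^f)$, and (5.1) completes the proof. ∎
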